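\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\MM}{\mathsf{M}}
\newcommand{\BB}{\mathsf{B}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\oo}{\mathsf{o}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Span}{span}

\begin{document}

\title{Commutators and trace functions of vertex operator algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

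\begin{abstract}
We study the states of a vertex operator algebra $V$ whose torus 1-point
functions all vanish. If $V$ is strongly regular and $V_1\neq 0$, we prove that
every such state of large weight is a sum of commutators $a_{(0)}b$.
For free bosons, rank 1 lattices, and the integrable affine algebras of types $A$
and $C$, the result holds in all weights. The main step is to identify
$V/V_{(0)}V$ with Zhu's module of genus 1 coinvariants
over the ring of modular forms.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

\subsection{Traces}
Let $V$ be a vertex operator algebra over $\CC$. A state $v\in V$ acts by a zero
mode on each graded piece of each $V$-module. The traces of these operators form
the torus 1-point functions of $v$, whose modular properties were established by
Zhu \cite{Z}. The image of the map
$$\text{states}\ \longrightarrow\ \text{1-point functions}$$
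has been studied for the Moonshine module \cite{DM1}, for free bosons and lattices
\cite{DMN,MT,MM}, and for holomorphic theories of small central charge
\cite{Hur}. Our subject is the {\em kernel}.

An element of a finite dimensional semisimple algebra has trace 0 in every module
exactly when it is a sum of commutators. The zero mode of a state acts on
infinitely many finite dimensional spaces at once. If all the traces vanish, is
there a single finite sum of commutators of zero modes which accounts for the
vanishing? For strongly regular $V$ with $V_1\neq0$, we show that the answer is
yes outside of finitely many weights. These exceptions can occur.

\subsection{Trace functions}\label{sec:trace}
We write $Y(a,z)=\sum_n a_{(n)}z^{-n-1}$ and define
$$[V,V]=\Span\{\,a_{(0)}b\ |\ a,b\in V\,\}\, .$$
The space $[V,V]$ contains $L_{-1}V$, and the {\em cocenter} $V/[V,V]$ is the
abelianization of the Lie algebra $V/L_{-1}V$.

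For $a\in V_n$, let $o(a)=a_{(n-1)}$. Zhu's vertex operators
$$Y[a,z]=Y(e^{zL_0}a,e^z-1)=\sum_n a[n]z^{-n-1}$$
define a second vertex algebra structure on $V$. The change of coordinate
$z\mapsto e^z-1$ yields an isomorphism
$R:(V,Y(\ ))\to (V,Y[\ ])$
given by a universal series in $L_1,L_2,\dots$, see \cite{Z,Hua}.
We absorb $R$ in the definition of the zero mode, $\oo(v)=o(Rv)$. Then
$$\oo(a_{(0)}b)=[\oo(a),\oo(b)]\, .$$
The {\em trace function} of $v$ on a $V$-module $N$ is
$$Z_N(v)=\tr_N\, \oo(v)\,q^{L_0-c/24}\, .$$
Clearly $Z_N$ vanishes on $[V,V]$.

\subsection{The kernel}
We call $V$ {\em strongly regular} if $V$ is simple, rational, and
$C_2$-cofinite, with
$$V=\CC\vac\oplus V_1\oplus V_2\oplus\cdots\, ,\qquad L_1V_1=0\, .$$
There are then finitely many simple modules $N^1,\dots,N^r$. Let
$$Z=(Z_{N^1},\dots,Z_{N^r})\, .$$

\begin{theorem}\label{thm:kernel}
Let $V$ be strongly regular with $V_1\neq 0$. Then $\ker Z/[V,V]$ is finite
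dimensional. Hence, for all sufficiently large $n$ and all $v\in V_n$,
$$Z(v)=0\quad\Longleftrightarrow\quad v\in[V,V]\, .$$
\end{theorem}

As for semisimple algebras, the cocenter therefore counts the simple modules.

\begin{corollary}\label{cor:count}
Let $V$ be as in Theorem \ref{thm:kernel}, and let $d_n$ be the dimension of the
weight $n$ part of $V/[V,V]$. Then
$$d_n+d_{n+1}=\frac{rn}{12}+O(1)\, .$$
\end{corollary}

For the Leech lattice, $\ker Z$ is strictly larger than $[V,V]$, see Section
\ref{sec:low}. For several basic families, there are no exceptional weights.

\begin{theorem}\label{thm:exact}
We have $\ker Z=[V,V]$ if $V$ is
\begin{enumerate}
\item[(i)] the vertex operator algebra of a positive definite even lattice of rank 1, or
\item[(ii)] the simple affine vertex operator algebra of $\mathfrak{sl}_m$ or
$\mathfrak{sp}_{2m}$ at a positive integer level.
\end{enumerate}
\end{theorem}

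Let $H_d$ be the Heisenberg vertex operator algebra of a nondegenerate quadratic
space $\hh$ of dimension $d\geq1$. By \cite{DMN}, the map $\eta^dZ_{H_d}$ is a
surjection from $H_d$ to the ring of quasimodular forms. Here, $\eta$ is the
Dedekind function.

\begin{theorem}\label{thm:heis}
A state of $H_d$ has vanishing trace function on every Fock module if and only if
it lies in $[H_d,H_d]$. For the vacuum module alone,
$$\ker Z_{H_d}=[H_d,H_d]+\Span\{\,gv-v\ |\ g\in \mathrm{O}(\hh),\ v\in H_d\,\}\, .$$
\end{theorem}

If $V_1=0$, as for the Moonshine module, we obtain the conclusion of Theorem
\ref{thm:kernel} only after adding one free boson.

\begin{theorem}\label{thm:stable}
Let $V$ be any strongly regular vertex operator algebra. For all sufficiently
large $n$ and all $v\in V_n$,
$$Z(v)=0\quad\Longleftrightarrow\quad \vac\otimes v\in[H_1\otimes V,H_1\otimes V]\, .$$
\end{theorem}

\subsection{Elliptic coinvariants}\label{sec:coinv}
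The above results are derived from a structure theorem which requires neither
a conformal vector nor a finiteness condition. By a {\em graded vertex algebra},
we mean a vertex algebra $V=\bigoplus_{n\geq0}V_n$ with $\vac\in V_0$ and
$a_{(j)}V_n\subset V_{m+n-j-1}$ for $a\in V_m$.

Let $\MM=\CC[g_2,g_3]$ be the ring of modular forms, with generators of weights
4 and 6. Let
$$\wp(z)=z^{-2}+\frac{g_2}{20}z^2+\frac{g_3}{28}z^4+\dots\ \in \MM((z))$$
be the Weierstrass series. The ring $\EE=\MM[\wp,\wp']$ has the $\MM$-basis
$1,\wp,\wp',\wp'',\dots$. In particular,
\begin{equation}\label{eq:nores}
\Res f=0\qquad\text{for all } f\in\EE\, ,
\end{equation}
where $\Res$ denotes the coefficient of $z^{-1}$. The module of
{\em elliptic coinvariants} is the graded $\MM$-module
$$\BB(V)=(\MM\otimes V)/\OO(V)\, ,\qquad
\OO(V)=\Span\{\,\Res f(z)Y(a,z)b\ |\ f\in\EE,\ a,b\in V\,\}\, .$$
After integration by parts, we see that $\OO(V)$ is generated over $\MM$ by the
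relations with $f=1$ and $f=\wp$. So $\BB(V)$ is the module used in \cite{Z,DLM}.
The relations with $f=1$ are the commutators, and $v\mapsto 1\otimes v$ induces
a graded linear map
$$\iota:V/[V,V]\to\BB(V)\, .$$

\begin{definition}
A {\em Heisenberg vector} is a state $J\in V_1$ whose modes $J_n=J_{(n)}$ satisfy
$[J_m,J_n]=m\delta_{m+n,0}$, and for which $J_0$ is diagonalizable on $V$.
\end{definition}

\begin{theorem}\label{thm:main}
If a graded vertex algebra $V$ has a Heisenberg vector, then
$$\iota:V/[V,V]\to\BB(V)$$
is an isomorphism.
\end{theorem}

No elliptic curve appears in the definition of $V/[V,V]$. Nevertheless, by
Theorem \ref{thm:main}, the cocenter carries a canonical action of $\MM$
which is independent of $J$. In the proof, the differential equation of $\wp$
arises as a commutator relation.

\subsection{Plan of the paper}
In Section \ref{sec:wick}, we use commutators with quadratic expressions in $J$ to
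replace Fock space by a polynomial ring in the coefficients of an undetermined
propagator $G(z)$. In Section \ref{sec:two}, we compute the image of $Y(a,z)b$
under this replacement. The key point is that the span of the resulting series
is closed under multiplication by $G$. Theorem \ref{thm:main} is proven in
Section \ref{sec:proofmain}. The results on trace functions are deduced in
Section \ref{sec:ker}, and the hypotheses are discussed in Section \ref{sec:end}.

\subsection{Earlier work}
The states whose zero modes vanish as operators were determined in \cite{DLMM}.
For traces, the known relations are Zhu's, which live in $\MM\otimes V$ and have
modular forms as coefficients. Theorem \ref{thm:main} eliminates the modular forms:
$$\OO(V)\cap(1\otimes V)=[V,V]\, .$$
We are not aware of an earlier statement of this equality, even for $V=H_1$.

The geometry of $\BB(V)$ has been studied in \cite{Z,EH,SYZ}, and
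general results on the local freeness of coinvariants are proven in \cite{DGT}.
Proposition \ref{prop:torsion} below belongs to this theory and is not claimed
as new. The Wick map of Section \ref{sec:wick} is modelled on the trace formulas
of \cite{DMN,MT}, with free variables in place of the Eisenstein series. The
encoding of differential polynomials by symmetric polynomials is due to Gelfand and Dikii
\cite{GD}.

\section{Wick map}\label{sec:wick}

\subsection{Notation}
In Sections \ref{sec:wick} and \ref{sec:two}, $V$ is a graded vertex algebra with
a fixed Heisenberg vector $J$. Let
$$F=\CC[J_{-1},J_{-2},\dots]\, ,\qquad
W_\alpha=\{\,u\in V\ |\ J_0u=\alpha u,\ J_nu=0\text{ for } n>0\,\}\, .$$
Since the grading of $V$ is bounded below, the Stone--von Neumann theorem
\cite[Section 1.7]{FLM} gives
$$V=\bigoplus_{\alpha\in\CC}F\otimes W_\alpha\, .$$
We refer to $\alpha$ as the {\em charge}. For a polynomial $\xi(k)=\sum_j\xi_jk^j$, let
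$$J_\xi=\sum_{j\geq0} j!\,\xi_j\,J_{-j-1}\, ,\qquad \bar\xi(k)=\xi(-k)\, .$$
If the $\xi_j$ are viewed as formal variables, the coefficients of $e^{J_\xi}$ span $F$.

Let $x,t_1,t_2,\dots$ be independent variables, and let
$$S=\CC[t_1,t_2,\dots]\, ,\qquad
G(z)=z^{-2}+G_+(z)\, ,\qquad G_+(z)=\sum_{n\geq1}t_nz^{2n}\, .$$
We write $\partial=d/dz$. For $f\in\CC[k]$, let
$\langle f\rangle=(f(\partial)G_+)(0)\in S$. Explicitly,
$$\langle 1\rangle=0\, ,\qquad \langle k^{2n-1}\rangle=0\, ,\qquad
\langle k^{2n}\rangle=(2n)!\,t_n\qquad (n\geq1)\, .$$
The {\em Wick map} is the linear map $\gamma:F\to S[x]$ defined by
\begin{equation}\label{eq:wick}
\gamma(e^{J_\xi})=\exp\Big(x\,\xi(0)+\tfrac12\langle\xi\bar\xi\rangle\Big)\, .
\end{equation}
In particular, $\gamma(J_{-1}^n)=x^n$. Let
$$\Gamma:V\to S[x]\otimes W_0$$
be $\gamma\otimes 1$ in charge 0, and let $\Gamma$ vanish in all other charges.

\subsection{Quadratic commutators}
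Let $D_m$ be the derivation of $F$ defined by $D_mJ_\xi=J_{k^m\xi}$.

\begin{lemma}\label{lem:gamma}
The map $\gamma$ is surjective, and $\ker\gamma=\sum_{j\geq0}D_{2j+1}F$.
\end{lemma}

\begin{proof}
Let $F^n\subset F$ be the space of homogeneous polynomials of degree $n$ in the
generators $J_{-j}$. The rule
$$(J_\xi)^n\mapsto\xi(k_1)\cdots\xi(k_n)$$
identifies $F^n$ with the ring of symmetric polynomials in $k_1,\dots,k_n$.
The operator $D_m$ becomes multiplication by the power sum $P_m=\sum_ik_i^m$.
By \eqref{eq:wick}, we have
\begin{equation}\label{eq:gamman}
\gamma(f)=\sum_{2m\leq n}\frac{n!\;x^{n-2m}}{2^m\,m!\,(n-2m)!}\,
\big\langle f(k_1,-k_1,\dots,k_m,-k_m,0,\dots,0)\big\rangle
\end{equation}
for $f\in F^n$, where the bracket is applied in each of $k_1,\dots,k_m$.

Let $l=\lfloor n/2\rfloor$. The right side of \eqref{eq:gamman} depends only on
the restriction
$$f^\flat=f(k_1,-k_1,\dots,k_l,-k_l)\, ,$$
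where a last argument 0 is added if $n$ is odd. Restriction sends the elementary
symmetric polynomial $e_{2j}$ to $(-1)^je_j(k_1^2,\dots,k_l^2)$ and $e_{2j+1}$
to 0. So $f\mapsto f^\flat$ is a surjection onto the symmetric polynomials in
$k_1^2,\dots,k_l^2$, with kernel the ideal $(e_1,e_3,\dots)$. The identity
$$\sum_j e_jw^j=\exp\Big(2\sum_{m\ \text{odd}}\frac{P_m}{m}w^m\Big)\sum_je_j(-w)^j$$
shows that this ideal equals $(P_1,P_3,\dots)$.

Suppose $f^\flat$ is the monomial symmetric polynomial in $k_1^2,\dots,k_l^2$
indexed by a partition $\nu$ with $\ell$ nonzero parts. The terms of
\eqref{eq:gamman} with $m<\ell$ vanish because too many variables are set to 0.
The terms with $m>\ell$ vanish because $\langle1\rangle=0$. Hence, $\gamma(f)$ is
a nonzero multiple of
$$x^{n-2\ell}\,t_{\nu_1}\cdots t_{\nu_\ell}\, .$$
As $n$ and $\nu$ vary, each monomial of $S[x]$ occurs exactly once. Both claims follow.
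\end{proof}

\begin{proposition}\label{prop:kerGamma}
The map $\Gamma$ is surjective, and $\ker\Gamma\subset[V,V]$.
\end{proposition}

\begin{proof}
A state $v$ of charge $\alpha\neq0$ equals $\alpha^{-1}J_{(0)}v$. By Lemma
\ref{lem:gamma}, it remains to show that $D_{2j+1}F\otimes W_0\subset[V,V]$.
Let $J(z)=Y(J,z)$. The operator
$$Q_j=\tfrac12\Res\, :\!\partial^{2j}J(z)\,J(z)\!:$$
is $a_{(0)}$ for the state $a=\frac12(2j)!\,J_{-2j-1}J$. The Heisenberg relations give
$$[Q_j,J(z)]=\partial^{2j+1}J(z)\, ,$$
and therefore $[Q_j,J_\xi]=D_{2j+1}J_\xi$. For $u\in W_0$, the series $Y(a,z)u$
has no negative powers of $z$, so $Q_ju=0$. Thus $Q_j$ acts on $F\otimes W_0$ as
$D_{2j+1}\otimes1$.
\end{proof}

\section{2-point functions}\label{sec:two}

\subsection{Summary}
Consider the space of Laurent series
$$\YY=\Span\{\,\Gamma(Y(a,z)b)\ |\ a,b\in V\,\}\ \subset\ (S[x]\otimes W_0)((z))\, .$$
We have $\Gamma([V,V])=\Res\YY$. By Proposition \ref{prop:kerGamma}, $\Gamma$
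induces an isomorphism
\begin{equation}\label{eq:cocenter}
V/[V,V]\ \cong\ (S[x]\otimes W_0)/\Res\YY\, .
\end{equation}
We will determine $\YY$ exactly. Only pairs $a,b$ of opposite charges contribute.

\subsection{Vertex operators}
Let $u\in W_\alpha$ and $v\in W_{-\alpha}$. By the commutator formula,
\begin{equation}\label{eq:JY}
[J_n,Y(u,z)]=\alpha z^n\,Y(u,z)\, ,\qquad n\in\ZZ\, .
\end{equation}
Hence, the series
$$I_{u,v}(z)=\exp\Big(-\alpha\sum_{n\geq1}\frac{z^n}{n}J_{-n}\Big)Y(u,z)v$$
is annihilated by all $J_n$ with $n\geq0$, and so lies in $W_0((z))$. We define
$$\zeta(z)=\frac1z-\int_0^zG_+\, ,\qquad
\sigma(z)=z\exp\Big(-\int_0^z\!\!\int_0^{z'}G_+\Big)\, ,$$
$$\Phi_{u,v}(z)=e^{\alpha xz}\Big(\frac{z}{\sigma(z)}\Big)^{\alpha^2}I_{u,v}(z)\, .$$

Let $\xi(k)=\sum\xi_jk^j$ and $\psi(k)=\sum\psi_jk^j$ have formal variables as
coefficients. Let
$$X_1=\alpha+k\xi\, ,\qquad X_2=\alpha+k\bar\psi\, ,\qquad \mu=\xi_0+\psi_0\, ,$$
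and define $p(k)=\sum_{j\geq 0} p_jk^j$ and $\rho(k)=\sum_{n\geq 0}\rho_{2n}k^{2n}$ by
\begin{equation}\label{eq:prho}
X_1X_2=\alpha^2+\alpha\mu k+k^2p\, ,\qquad
\tfrac12(X_1\bar X_1+X_2\bar X_2)=\alpha^2-k^2\rho\, .
\end{equation}

\begin{lemma}\label{lem:twopoint}
As formal series in the variables $\xi_j$ and $\psi_j$,
\begin{equation}\label{eq:twopoint}
\Gamma\big(Y(e^{J_\xi}u,z)\,e^{J_\psi}v\big)=
\exp\Big(\mu\,(x-\alpha\zeta(z))+p(\partial)G(z)+\langle\rho\rangle\Big)\,\Phi_{u,v}(z)\, .
\end{equation}
\end{lemma}

\begin{proof}
Let $J^-(z)=\sum_{n<0}J_nz^{-n-1}$ and $J^+(z)=\sum_{n\geq0}J_nz^{-n-1}$.
The formula for normally ordered products gives
$$Y(e^{J_\xi}u,z)=e^{\xi(\partial)J^-(z)}\,Y(u,z)\,e^{\xi(\partial)J^+(z)}\, .$$
By the Heisenberg relations and \eqref{eq:JY},
$$[J^+(z),J_\psi]=\bar\psi(\partial)z^{-2}\, ,\qquad J^+(z)v=-\alpha z^{-1}v\, ,$$
$$[Y(u,z),J_\psi]=-\alpha\big(\bar\psi(\partial)z^{-1}\big)Y(u,z)\, .$$
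We move the last exponential to the right of $e^{J_\psi}$, and then $e^{J_\psi}$
to the left of $Y(u,z)$. The scalar factor produced has exponent
$$(\xi\bar\psi)(\partial)z^{-2}-\alpha(\xi+\bar\psi)(\partial)z^{-1}
=p(\partial)z^{-2}-\alpha\mu z^{-1}\, ,$$
since $p=\xi\bar\psi+\alpha(\xi+\bar\psi-\mu)/k$. Using $J^-(z)=J_{e^{kz}}$, we obtain
\begin{equation}\label{eq:normal}
Y(e^{J_\xi}u,z)\,e^{J_\psi}v=
\exp\big(p(\partial)z^{-2}-\alpha\mu z^{-1}\big)\,e^{J_\theta}\,I_{u,v}(z)\, ,
\end{equation}
where
$$\theta(k)=\xi e^{kz}+\alpha\,\frac{e^{kz}-1}{k}+\psi=\frac{X_1e^{kz}-\bar X_2}{k}\, .$$
Each coefficient in $\xi,\psi$ of the first exponential in \eqref{eq:normal} is a
Laurent polynomial in $z$, and each coefficient of the second is a power series.
So the product is well defined.

We have $\theta(0)=\mu+\alpha z$. By \eqref{eq:prho},
$$\tfrac12\theta\bar\theta=\alpha^2\,\frac{\cosh kz-1}{k^2}+\alpha\mu\,\frac{\sinh kz}{k}
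+\frac{pe^{kz}+\bar pe^{-kz}}{2}+\rho\, .$$
The bracket is invariant under $k\mapsto-k$ and satisfies
$\langle e^{kz}\rangle=G_+(z)$. Therefore,
$$\tfrac12\langle\theta\bar\theta\rangle=\alpha^2\log\frac{z}{\sigma}
+\alpha\mu\Big(\frac1z-\zeta\Big)+p(\partial)G_++\langle\rho\rangle\, .$$
Applying \eqref{eq:wick} to \eqref{eq:normal} now yields \eqref{eq:twopoint}.
\end{proof}

\subsection{Algebraic independence}
The coefficient $\rho_0$ does not enter \eqref{eq:twopoint}. The coefficients
which do enter satisfy no relations.

\begin{lemma}\label{lem:indep}
For every $\alpha\in\CC$, the polynomials
$$\mu\, ,\qquad p_0,p_1,p_2,\dots\, ,\qquad \rho_2,\rho_4,\rho_6,\dots$$
in the variables $\xi_j,\psi_j$ are algebraically independent.
\end{lemma}

\begin{proof}
Each of the polynomials involves finitely many variables and can be evaluated on
power series $\xi,\psi\in\CC[[k]]$. It suffices to show that every sequence of
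values outside a hypersurface is attained.

Suppose $\alpha=0$. Then $p=\xi\bar\psi$ and $2\rho=\xi\bar\xi+\psi\bar\psi$.
Assume the prescribed values satisfy $\mu(\mu^2-4p_0)\neq0$. We choose
$\xi_0,\psi_0$ with sum $\mu$ and product $p_0$, so $\xi_0^2\neq\psi_0^2$.
For $n\geq1$, the equations for $\xi_n,\psi_n$ are
\begin{align*}
\psi_0\xi_n+(-1)^n\xi_0\psi_n&=p_n+\cdots\, ,\\
\xi_0\xi_n+\psi_0\psi_n&=\rho_n+\cdots\qquad (n\text{ even})\, ,
\end{align*}
where the dots involve only coefficients of lower index. Since
$\xi_0^2\neq\psi_0^2$, the equations can be solved by induction on $n$.

Suppose $\alpha\neq0$. The prescribed values of $\mu$ and $p$ determine the series
$$U=\sqrt{\alpha^2+\alpha\mu k+k^2p}\ \in\ \alpha+k\,\CC[[k]]\, .$$
We choose $\rho_0$ so that the even series
$$T=\alpha^2-k^2\rho-U\bar U$$
is divisible by $k^4$. The coefficient of $k^4$ in $T$ is $-\rho_2$ plus a
polynomial in $\mu,p_0,p_1,p_2$. Assume this coefficient is nonzero. Then
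$T/(2U\bar U)$ has a square root in $k^2\CC[[k^2]]$, and there exists
$f\in k^2\CC[[k^2]]$ with
$$2\,U\bar U\sinh^2f=T\, .$$
The series $X_1=Ue^f$ and $X_2=Ue^{-f}$ have constant term $\alpha$ and so define
$\xi$ and $\psi$. They satisfy
$$X_1X_2=U^2\, ,\qquad
\tfrac12(X_1\bar X_1+X_2\bar X_2)=U\bar U\cosh 2f=\alpha^2-k^2\rho\, .$$
By \eqref{eq:prho} and $\alpha\neq 0$, all of the prescribed values are attained.
\end{proof}

Let $\DD=S[G,G',G'',\dots]\subset S((z))$.

\begin{proposition}\label{prop:span}
The space $\YY$ is spanned by the series
$$f(z)\,\Phi_{u,v}(z)\, ,\qquad \alpha\in\CC\, ,\quad u\in W_\alpha\, ,\quad
v\in W_{-\alpha}\, ,\quad f\in\DD[x-\alpha\zeta]\, .$$
In particular, $\YY$ is a $\DD$-module.
\end{proposition}

\begin{proof}
Let $y,G_0,G_1,\dots$ be new variables, and consider
\begin{equation}\label{eq:exp}
\exp\Big(\mu y+\sum_{j\geq0}p_jG_j+\sum_{n\geq1}(2n)!\,\rho_{2n}t_n\Big)\, .
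\end{equation}
If $\xi_j$ and $\psi_j$ are given weight $j+1$, then $\mu$, $p_j$, and $\rho_{2n}$ are
homogeneous of weights $1$, $j+2$, and $2n+2$. The part of \eqref{eq:exp} of a given
weight is thus a finite sum. Each term is a nonzero multiple of a monomial in
$\mu,p_j,\rho_{2n}$ times the corresponding monomial in $y,G_j,t_n$. By Lemma
\ref{lem:indep}, the former monomials are linearly independent polynomials in
$\xi,\psi$. Hence, the coefficients of \eqref{eq:exp} with respect to $\xi,\psi$
span the whole polynomial ring in $y,G_j,t_n$. We substitute
$$y=x-\alpha\zeta\, ,\qquad G_j=\partial^jG\, ,$$
and apply Lemma \ref{lem:twopoint}.
\end{proof}

\subsection{The Weierstrass equation}
Let $S\to\MM$ be the homomorphism which sends $G$ to $\wp$, and let
$\mathfrak{i}\subset S$ be the kernel. The homomorphism is surjective since
$t_1\mapsto g_2/20$ and $t_2\mapsto g_3/28$.

\begin{lemma}\label{lem:weier}
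We have $\mathfrak{i}\,S[x]\otimes W_0\subset\Res\YY$.
\end{lemma}

\begin{proof}
The element $K=G''-6G^2+10t_1$ of $\DD$ is a power series,
$$K(z)=\sum_{n\geq3}\Big(2(2n+3)(n-2)\,t_n-6\sum_{i+j=n-1}t_it_j\Big)z^{2n-2}\, .$$
Since $\wp''=6\wp^2-g_2/2$, the coefficients of $K$ lie in $\mathfrak{i}$. Modulo
these coefficients, every $t_n$ is a polynomial in $t_1$ and $t_2$. So the
coefficients of $K$ generate $\mathfrak{i}$.

For $u=\vac$ and $v\in W_0$, we have $\Phi_{u,v}=v$. By Proposition \ref{prop:span},
$$(\Res f)\otimes v\in\Res\YY\qquad\text{for all } f\in\DD[x]\, .$$
We take $f=h\,K\,\partial^jG$ with $h\in S[x]$ and $j\geq0$. Since $K$ and $G_+$ are power
series, $\Res f$ is $(-1)^j(j+1)!\,h$ times the coefficient of $z^{j+1}$ in $K$.
\end{proof}

For example, Lemma \ref{lem:twopoint} gives
$$\Gamma\big((J_{-2}^3\vac)_{(0)}\,J_{-1}^3\vac\big)=6\Res\,(G')^3=144\,(3t_3-t_1^2)\, .$$
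This commutator expresses the Eisenstein series of weight 8 as a multiple of the
square of the Eisenstein series of weight 4.

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proofmain}
From now on, we specialize $G=\wp$. Then $\DD$ becomes $\EE$, and $\zeta$ and $\sigma$
become the usual Weierstrass series. Let $\YY_\MM$ be the image of $\YY$ under the
specialization, and let
$$\Gamma_\MM:\MM\otimes V\to\MM[x]\otimes W_0$$
be the $\MM$-linear map induced by $\Gamma$. By Proposition \ref{prop:span},
$\YY_\MM$ is an $\EE$-module. So
$$C=(\MM[x]\otimes W_0)/\Res\YY_\MM$$
is an $\MM$-module. By \eqref{eq:cocenter} and Lemma \ref{lem:weier}, the map
\begin{equation}\label{eq:VC}
V/[V,V]\to C\, ,\qquad v\mapsto\Gamma_\MM(1\otimes v)
\end{equation}
is an isomorphism.

For $f\in\EE$ and $a,b\in V$, we have
$$\Gamma_\MM\big(\Res f\,Y(a,z)b\big)=\Res f\,\Gamma_\MM(Y(a,z)b)\ \in\ \Res\YY_\MM\, .$$
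Hence, $\Gamma_\MM$ induces an $\MM$-linear map $\pi:\BB(V)\to C$. The composition
$\pi\iota$ is the isomorphism \eqref{eq:VC}, so $\iota$ is injective.

For surjectivity, let $\OO'\subset\OO(V)$ be the $\MM$-submodule generated by the
states of nonzero charge and the elements
\begin{equation}\label{eq:Jrel}
\Res\,(\partial^j\wp)(z)\,J(z)b\, ,\qquad j\geq0\, ,\quad b\in F\otimes W_0\, .
\end{equation}
The term of \eqref{eq:twopoint} linear in $\xi_0$, for $u=\vac$, is
$$\Gamma_\MM\big(J(z)e^{J_\psi}v\big)=\big(x+\bar\psi(\partial)\wp\big)\,\Gamma_\MM(e^{J_\psi}v)\, .$$
By \eqref{eq:nores}, $\Gamma_\MM$ therefore vanishes on $\OO'$.

The element \eqref{eq:Jrel} equals $(-1)^j(j+1)!\,J_{-j-2}b$ plus an $\MM$-linear
combination of the states $J_nb$ with $n>0$. By induction on the degree in $F$,
$$\MM\otimes V=\big(\MM[J_{-1}]\otimes W_0\big)+\OO'\, .$$
Since $\gamma(J_{-1}^n)=x^n$, the map $\Gamma_\MM$ is injective on the first
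summand. We conclude that $\ker\Gamma_\MM=\OO'$. By Proposition \ref{prop:kerGamma},
the restriction of $\Gamma_\MM$ to $1\otimes V$ is already surjective. Thus
$$\MM\otimes V=(1\otimes V)+\OO'\, ,$$
and $\iota$ is surjective. \qed

\subsection{A presentation}
Since $\iota$ and $\pi\iota$ are isomorphisms, so is $\pi$. We obtain an
isomorphism of $\MM$-modules
\begin{equation}\label{eq:present}
\BB(V)\ \cong\ \frac{\MM[x]\otimes W_0}
{\Span\{\,\Res f\,\Phi_{u,v}\ |\ \alpha\in\CC,\ u\in W_\alpha,\ v\in W_{-\alpha},\ f\in\EE[x-\alpha\zeta]\,\}}
\end{equation}
under which $J_{-1}^nw$ corresponds to $x^n\otimes w$.

\begin{corollary}\label{cor:tensor}
For every graded vertex algebra $V$, there is an isomorphism of $\MM$-modules
$$\BB(H_1\otimes V)\cong\CC[x]\otimes\BB(V)\, ,\qquad
J_{-1}^n\vac\otimes v\ \mapsto\ x^n\otimes v\, .$$
\end{corollary}

\begin{proof}
We apply \eqref{eq:present} to $H_1\otimes V$ with $J$ the generator of $H_1$.
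Only charge 0 occurs, $W_0=V$, and $\Phi_{u,v}=Y(u,z)v$. The relations span
$\CC[x]\otimes\OO(V)$.
\end{proof}

\section{Kernel of the trace}\label{sec:ker}

\subsection{Background}\label{sec:back}
The Weierstrass invariants of the lattice $2\pi i(\ZZ+\tau\ZZ)$,
$$g_2=\tfrac1{12}(1+240q+\cdots)\, ,\qquad g_3=-\tfrac1{216}(1-504q-\cdots)\, ,$$
define an embedding $\MM\subset\CC[[q]]$. Let $V$ be strongly regular with simple
modules $N^1,\dots,N^r$. Let $N^i_0$ be the lowest weight space of $N^i$, of
weight $h_i$. We will use the following results of Zhu \cite{Z}, see also \cite{DLM}.

\begin{enumerate}
\item[(Z1)] The $\MM$-linear extension of $Z$ vanishes on $\OO(V)$ and defines
$$Z_\BB:\BB(V)\to\bigoplus_{i=1}^r q^{h_i-c/24}\,\CC[[q]]\, .$$
\item[(Z2)] The $\MM$-module $\BB(V)$ is finitely generated.
\item[(Z3)] Let $A(V)$ be the Zhu algebra, the quotient of $V$ by the span of the states
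$$\Res\frac{e^z}{(e^z-1)^2}\,Y[a,z]b\, .$$
The map $v\mapsto o(v)$ induces an isomorphism
$A(V)\cong\prod_i\mathrm{End}(N^i_0)$. The class of $a[0]b$ is the commutator of
the classes of $a$ and $b$.
\end{enumerate}

\subsection{The connection}
Let
$$\delta=6g_3\frac{\partial}{\partial g_2}+\frac{g_2^2}{3}\frac{\partial}{\partial g_3}\, .$$
We will require the identity of Frobenius and Stickelberger \cite{FS},
\begin{equation}\label{eq:FS}
\delta\wp-\zeta\wp'=2\wp^2-g_2/3\, .
\end{equation}
To check \eqref{eq:FS}, apply the derivation $\delta-\zeta\partial$ to
$(\wp')^2=4\wp^3-g_2\wp-g_3$. The left side of \eqref{eq:FS} is then seen to
solve the equation
$$2\wp'(h'-\wp\wp')=(12\wp^2-g_2)h-6g_3\wp-g_2^2/3$$
for $h$. So does the right side. Two solutions differ by a multiple of $\wp'$,
and both sides are even in $z$.

The following operator is the algebraic form of Zhu's differential equation.

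\begin{lemma}\label{lem:conn}
Let $\omega$ be the conformal vector. The operator
$$\nabla(g\otimes v)=\delta g\otimes v+g\,\Res\zeta(z)Y(\omega,z)v$$
on $\MM\otimes V$ preserves $\OO(V)$.
\end{lemma}

\begin{proof}
Let $f\in\{1,\wp\}$ and $a,b\in V$. By the commutator formula,
\begin{multline*}
\nabla\Res f\,Y(a,z)b=\Res f\,Y(a,z)\nabla b+\Res\,(\delta f)\,Y(a,z)b\\
+\sum_{n\geq0}\Res f\,\frac{\partial^n\zeta}{n!}\,Y(L_{n-1}a,z)b\, .
\end{multline*}
The first term lies in $\OO(V)$. So do the terms with $n\geq1$, since
$\zeta'=-\wp$. The term with $n=0$ equals $-\Res\,(f\zeta)'\,Y(a,z)b$. Modulo
$\OO(V)$, we are left with
$$\Res\,(\delta f-\zeta f')\,Y(a,z)b\, ,$$
which lies in $\OO(V)$ by \eqref{eq:FS}. These relations generate $\OO(V)$ over
$\MM$, and $\nabla$ satisfies the Leibniz rule with respect to $\delta$.
\end{proof}

\subsection{Torsion}

\begin{proposition}\label{prop:torsion}
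Let $V$ be strongly regular. The $\MM$-module $\BB(V)$ has rank $r$. The kernel of
$Z_\BB$ is the torsion submodule of $\BB(V)$, and it is graded and finite dimensional.
\end{proposition}

\begin{proof}
At the point $\mathsf{p}=(\frac1{12},-\frac1{216})$ of $\mathrm{Spec}\,\MM=\CC^2$
given by $q=0$, we have
$$\wp(z)=\frac{e^z}{(e^z-1)^2}+\frac1{12}\, .$$
By (Z3), the isomorphism $R$ identifies the fiber of $\BB(V)$ at $\mathsf{p}$ with
the quotient of $A(V)$ by the span of commutators. The fiber has dimension $r$.
By (Z2) and Nakayama's lemma, the localization $\BB(V)_{\mathsf p}$ is generated by $r$ elements.

Choose $v_1,\dots,v_r\in V$ so that the $Rv_j$ represent the primitive central
idempotents of $A(V)$. The matrix
$$\big(q^{c/24-h_i}Z_{N^i}(v_j)\big)_{i,j}$$
is diagonal and invertible at $q=0$. So the image of $Z_\BB$ has rank at least $r$.
Hence, $\BB(V)$ and the image both have rank $r$, and $\BB(V)_{\mathsf p}$ is free.
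Since the target of $Z_\BB$ is torsion free, the kernel of $Z_\BB$ is the torsion
submodule $\mathcal{T}$, which is graded.

Let $\mathfrak{a}\subset\MM$ be the annihilator of $\mathcal{T}$. By (Z2),
$\mathfrak{a}$ is a nonzero homogeneous ideal. By Lemma \ref{lem:conn}, $\nabla$
acts on $\BB(V)$. If $gb=0$, then
$$g^2\nabla b=\nabla(g^2b)-2(\delta g)\,gb=0\, .$$
So $\nabla$ preserves $\mathcal{T}$. For $g\in\mathfrak{a}$ and $b\in\mathcal{T}$,
we then find
$$(\delta g)\,b=\nabla(gb)-g\nabla b=0\, .$$
Thus $\mathfrak{a}$ is stable under $\delta$, as well as under the Euler field
$4g_2\partial_{g_2}+6g_3\partial_{g_3}$. The determinant of these two vector
fields is a nonzero multiple of $\Delta=g_2^3-27g_3^2$. The nonzero ideal
$\mathfrak{a}\,\MM[\Delta^{-1}]$ is therefore stable under both partial
derivatives, and so contains 1.

We have shown that $\mathcal{T}$ is supported on the curve $\Delta=0$. This curve is
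the union of the origin and the $\CC^*$-orbit of $\mathsf{p}$. The support of $\mathcal{T}$ is
$\CC^*$-invariant and does not contain $\mathsf{p}$. Hence, the finitely generated
module $\mathcal{T}$ is supported at the origin and is finite dimensional.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:kernel} and \ref{thm:stable}}
Let $V$ be strongly regular. By \cite{DM2} and \cite[Sections 4 and 7]{Ma}, the
Lie algebra $V_1$ is reductive, a Cartan subalgebra acts semisimply on $V$, and
the form defined by $u_{(1)}v=(u,v)\vac$ is nondegenerate on the Cartan
subalgebra. If $V_1\neq0$, an element of the Cartan subalgebra with $(J,J)=1$ is
a Heisenberg vector. By Theorem \ref{thm:main},
\begin{equation}\label{eq:defect}
\ker Z/[V,V]\ \cong\ \ker Z_\BB\, .
\end{equation}
Theorem \ref{thm:kernel} now follows from Proposition \ref{prop:torsion}.

For Theorem \ref{thm:stable}, we apply Theorem \ref{thm:main} to $H_1\otimes V$.
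By Corollary \ref{cor:tensor}, the state $\vac\otimes v$ is a sum of commutators
if and only if $v$ vanishes in $\BB(V)$. In large weight, the latter condition is
equivalent to $Z(v)=0$ by Proposition \ref{prop:torsion}. \qed

\begin{proof}[Proof of Corollary \ref{cor:count}]
The module $\BB(V)\cong V/[V,V]$ contains a free graded submodule of rank $r$.
The quotient is a finitely generated torsion module over a polynomial ring in two
variables, so the dimensions of its graded pieces are bounded. Finally,
$\dim\MM_n+\dim\MM_{n+1}=n/12+O(1)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:exact}}
The algebras in question are strongly regular with $V_1\neq0$. A module of rank
$r$ with $r$ generators is free. By \eqref{eq:defect} and Proposition
\ref{prop:torsion}, it suffices to generate $\BB(V)$ by $r$ elements.

\vspace{6pt}
(i) Let the lattice be $\ZZ\beta$ with $(\beta,\beta)=2m$. Then $r=2m$ by \cite{D}.
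Let $\alpha=\sqrt{2m}$ and $J=\beta/\alpha$. We have $W_0=\CC\vac$, so $\BB(V)$ is
a quotient of $\MM[x]$ by \eqref{eq:present}. For $u=e^\beta$ and $v=e^{-\beta}$,
$$I_{u,v}=\pm z^{-2m}\, ,\qquad \Phi_{u,v}=\pm e^{\alpha xz}\sigma(z)^{-2m}\, .$$
The relations $\Res f\,\Phi_{u,v}$ for $f=1,\wp,\wp',\dots$ are polynomials in $x$
of degrees
$$2m-1\, ,\ \ 2m+1\, ,\ \ 2m+2\, ,\ \dots$$
with leading coefficients in $\CC^*$. Hence, $\BB(V)$ is generated by the $2m$ elements
$$1\, ,\ x\, ,\ \dots\, ,\ x^{2m-2}\, ,\ x^{2m}\, .$$

\vspace{6pt}
(ii) Let $\mathfrak{g}=V_1$ and $C_2(V)=V_{(-2)}V$. At the origin of $\CC^2$, we
have $\wp=z^{-2}$. So the fiber of $\BB(V)$ at the origin is
\begin{equation}\label{eq:cusp}
V/(C_2(V)+[V,V])\, ,
\end{equation}
which is a quotient of the space of $\mathfrak{g}$-coinvariants of $V/C_2(V)$.

The filtration of $A(V)$ by weight gives a $\mathfrak{g}$-equivariant surjection
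$V/C_2(V)\to\mathrm{gr}\,A(V)$. The equality
$$\dim V/C_2(V)=\dim A(V)$$
is proven at every positive integer level in \cite{FFL} for $\mathfrak{sl}_m$ and
in \cite{FL} for $\mathfrak{sp}_{2m}$. Therefore, as $\mathfrak{g}$-modules,
$$V/C_2(V)\cong\bigoplus_{i=1}^r\mathrm{End}(N^i_0)\, .$$
Each $N^i_0$ is an irreducible $\mathfrak{g}$-module \cite{FZ}, so \eqref{eq:cusp}
has dimension at most $r$. By the graded Nakayama lemma, $\BB(V)$ is generated by
$r$ elements. \qed

\vspace{6pt}
In case (i), the proof also gives the Hilbert series of the cocenter:
$$\sum_{n\geq 0} d_nw^n=\frac{1+w+\dots+w^{2m-2}+w^{2m}}{(1-w^4)(1-w^6)}\, .$$

\subsection{Proof of Theorem \ref{thm:heis}}
For the trivial vertex algebra, $\BB(\CC)=\MM$ by \eqref{eq:nores}. We apply
Corollary \ref{cor:tensor} $d$ times and then Theorem \ref{thm:main}. The result is
an isomorphism
\begin{equation}\label{eq:Hd}
H_d/[H_d,H_d]\ \cong\ \BB(H_d)\ \cong\ \MM\otimes\mathrm{Sym}(\hh)
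\end{equation}
under which $h_{(-1)}^n\vac$ corresponds to $h^n$ for $h\in\hh$. In particular,
\eqref{eq:Hd} is $\mathrm{O}(\hh)$-equivariant.

Let $F_\lambda$ be the Fock module of momentum $\lambda\in\hh$, so $F_0=H_d$.
The vanishing in (Z1) is an identity of formal series which holds for every
simple module of a vertex operator algebra. So $Z_{F_\lambda}$ is $\MM$-linear
on \eqref{eq:Hd}. By \cite{DMN,MT},
\begin{equation}\label{eq:fock}
Z_{F_\lambda}\big(e^{h_{(-1)}}\vac\big)=\frac{q^{(\lambda,\lambda)/2}}{\eta^d}\,
\exp\Big((h,\lambda)+\tfrac12(h,h)E_2\Big)\, ,\qquad
E_2=-\frac1{12}+2\sum_{n\geq1}\frac{nq^n}{1-q^n}\, .
\end{equation}

We view $f\in\MM\otimes\mathrm{Sym}(\hh)$ as a polynomial function of $\lambda$.
By \eqref{eq:fock}, the series $\eta^dq^{-(\lambda,\lambda)/2}Z_{F_\lambda}(f)$ is a
polynomial in $\lambda$ with the same top degree part as $f$. It vanishes for all
$\lambda$ only if $f=0$. The first claim follows.

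The map $Z_{H_d}$ is $\mathrm{O}(\hh)$-invariant. For the second claim, we must
show that it is injective on the $\mathrm{O}(\hh)$-coinvariants of \eqref{eq:Hd}.
The coinvariants are free over $\MM$ on the powers of the quadratic invariant
$Q=\sum_i x_i^2$, where $x_1,\dots,x_d$ is an orthonormal basis of $\hh$.
Formula \eqref{eq:fock} at $\lambda=0$ gives the Gaussian moments
$$\eta^d\,Z_{H_d}(Q^n)=d(d+2)\cdots(d+2n-2)\,E_2^n\, .$$
Injectivity follows from the algebraic independence of $E_2$, $g_2$, and $g_3$. \qed

\section{Concluding remarks}\label{sec:end}

\subsection{Exceptional weights}\label{sec:low}
Let $V$ be the vertex operator algebra of the Leech lattice. The only simple
module is $V$. A lift of $-1$ acts on $V_1$ by $-1$ and preserves $Z$, so $Z$
vanishes on $V_1$. The weight 1 part of $[V,V]$ is the derived algebra of the
Lie algebra $V_1$, which is abelian. Hence,
$$\dim\big(\ker Z/[V,V]\big)\geq24\, ,$$
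and the restriction on the weight in Theorem \ref{thm:kernel} cannot be removed.
By \eqref{eq:defect}, the exceptional space is always the torsion of $\BB(V)$.
Our proof gives no explicit bound for the weights in which it lives.

\subsection{The case $V_1=0$}
Theorem \ref{thm:main} is false for the Moonshine module $V^\natural$. All trace
functions of $V^\natural$ have constant term 0 by \cite{DM1}, while
$$Z_\BB(g_2\otimes\vac)=\tfrac1{12}(1+240q+\cdots)(q^{-1}+196884q+\cdots)$$
has constant term 20. So $\iota$ is not surjective. However, the conclusion of
Theorem \ref{thm:kernel} requires only the injectivity of $\iota$ in large weight.
We leave the following question open.

\begin{question}
Is $\ker Z/[V,V]$ finite dimensional for strongly regular $V$ with $V_1=0$?
Equivalently, can the free boson be removed from Theorem \ref{thm:stable}?
\end{question}

\end{document}
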